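\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cK{\mathcal{K}}
\def\fM{\mathfrak{M}}
\def\tp{\operatorname{tp}}
\def\id{\operatorname{id}}
\def\supp{\operatorname{supp}}
\def\ex{\operatorname{ex}}
\def\inv{\operatorname{inv}}
\def\ext{\operatorname{ext}}
\def\fs{\operatorname{fs}}

\title{Minimal left ideals of Keisler measures in NIP groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
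We describe the minimal left ideals in the convolution semigroups of invariant and of finitely satisfiable Keisler measures on an arbitrary NIP group, over a model of any cardinality. Every such ideal is a Bauer simplex. Its space of extreme points is the largest Hausdorff quotient of the space of ideal subgroups of a minimal left ideal of types. This removes the amenability and compactness hypotheses from results of Chernikov and Gannon. In the finitely satisfiable case the extreme points always form a Stone space, and in the invariant case every Stone space occurs. We also characterize definable amenability and unique ergodicity by uniqueness of the minimal left ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a monster model of an NIP theory expanding a group, and let $G \prec \cG$ be small. For $\dagger \in \{\fs,\inv\}$, the global Keisler measures which are finitely satisfiable in $G$, respectively invariant over $G$, form a compact left-continuous semigroup $\fM^{\dagger}_x(\cG,G)$ under definable convolution \cite{ChGan}. It contains the corresponding semigroup of types $S^{\dagger}_x(\cG,G)$. Chernikov and Gannon \cite{ChGan2} proved that its minimal left ideals are compact convex sets of idempotents, and that they are Bauer simplices when $\cG$ is definably amenable. For other groups they needed hypotheses on a minimal left ideal $I$ of types. If some ideal subgroup $u*I$ is a compact group in the induced topology (\emph{CIG1}), they constructed a minimal left ideal of measures from its Haar measure. Under a stronger condition (\emph{CIG2}), which requires the space $K_I$ of ideal subgroups of $I$ to be Hausdorff, they identified this ideal with the simplex of probability measures on $K_I$ \cite[Theorems 6.11 and 6.20]{ChGan2}. Both conditions already fail for the circle group. The aim of this paper is to give a description which holds for all NIP groups.

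For $\dagger=\fs$, the construction from Haar measure has since been extended. Chernikov, Gannon and Krupi\'nski \cite{CGK} carried it out whenever Ellis' $\tau$-topology on $u*I$ is Hausdorff, and deduced this property for countable NIP structures from Glasner's structure theorem \cite{Gla18}. Basso and Zucker \cite{BZ} removed countability by forcing, and Hoffmann and Krupi\'nski \cite{HK} studied the resulting measures for abstract tame flows. For $\dagger=\inv$, Gannon and Rzepecki \cite{GR} determined the minimal left ideal and the ideal subgroups of the semigroup of types of a definably amenable group. To our knowledge, the convex structure of the minimal left ideals remained open in general for both values of $\dagger$, as did the construction for $\dagger=\inv$.

Section \ref{sec: prelim} collects the facts that we use about convolution, Ellis semigroups and NIP.

In Section \ref{sec: structure} we prove the main result, Theorem \ref{thm: main}. Every minimal left ideal of $\fM^{\dagger}_x(\cG,G)$ is a Bauer simplex. In particular its extreme points form a closed set, which answers \cite[Question 6.28]{ChGan2}. Each minimal left ideal $I$ of types supports exactly one minimal left ideal of measures. The extreme points of this ideal are the Haar measures of the ideal subgroups of $I$, taken in a canonical compact group topology, and they form the largest Hausdorff quotient of $K_I$. The proof treats both values of $\dagger$ together, and uses neither the structure theory of tame flows nor forcing. We first find the measure, and then obtain the compact group from its action on $L^2$. In the invariant case $G$ need not be dense in the semigroup of types, and Kaplan's definable $(p,q)$-theorem \cite{Kap} takes the place of density.

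In Section \ref{sec: which} we ask which Bauer simplices arise. For $\dagger=\fs$ the space of extreme points is always totally disconnected (Theorem \ref{thm: Stone}). For $\dagger=\inv$ every non-empty Stone space occurs, already for an abelian group (Theorem \ref{thm: realize}). This answers \cite[Question 5.22]{ChGan2}. We do not know whether any other space occurs for $\dagger=\inv$.

In Section \ref{sec: unique} we show that uniqueness of the minimal left ideal characterizes definable amenability for $\dagger=\inv$ (Corollary \ref{cor: amenable}). For $\dagger=\fs$, uniqueness over every model characterizes unique ergodicity (Theorem \ref{thm: ue}), which answers \cite[Question 5.25]{ChGan2}.

\section{Preliminaries}\label{sec: prelim}

For a compact Hausdorff space $X$, let $\cM(X)$ be the space of regular Borel probability measures on $X$ with the weak-$^*$ topology. A compact convex set $L$ is a \emph{Bauer simplex} if it is affinely homeomorphic to some $\cM(X)$. Its set of extreme points $\ex(L)$ is then homeomorphic to $X$. Compact groups are Hausdorff, and all function spaces are real.

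\subsection{Definable convolution}

Throughout, $T$ is a complete NIP $\cL$-theory expanding a group, $\cG$ is a monster model, and $G \prec \cG$ is small. Neither $T$ nor $G$ is assumed countable. We fix $\dagger \in \{\fs,\inv\}$ and abbreviate
\[
S := S^{\dagger}_x(\cG,G), \qquad \fM := \fM^{\dagger}_x(\cG,G).
\]
Formulas may have parameters from $\cG$, and $[\varphi] := \{p \in S : \varphi \in p\}$. A global measure belongs to $\fM$ if and only if its support is contained in $S$ \cite[Lemma 2.10]{ChGan}, so we identify $\fM$ with $\cM(S)$. We also identify a type with its Dirac measure, and $g \in G$ with its realized type. For closed $C \subseteq S$, let $\fM(C) := \{\mu \in \fM : \supp(\mu) \subseteq C\}$.

For $\mu \in \fM$ and $q \in S$, one sets $(\mu*q)(\varphi(x,c)) := \mu(\varphi(x \cdot b,c))$, where $b \models q|_{Gc}$. This is a Borel function of $q$, and convolution is defined by
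\[
(\mu*\nu)(\varphi) := \int_S (\mu*q)(\varphi)\, d\nu(q).
\]
Note that $\mu*q$ is the push-forward of $\mu$ under the continuous map $p \mapsto p*q$.

\begin{fact}[{\cite[Propositions 6.2 and 6.4]{ChGan}, \cite[Lemma 5.2]{ChGan2}}]\label{fac: semigroup}
The operation $*$ on $\fM$ is associative and affine in each argument. It is left-continuous, i.e.~$\mu \mapsto \mu*\nu$ is continuous for each $\nu$. The set $S$ is a closed subsemigroup.
\end{fact}

It follows that for all $\mu,\nu \in \fM$ and $f \in C(S)$,
\begin{equation}\label{eq: fubini}
(\mu*\nu)(f) = \int\!\!\int f(p*q)\, d\mu(p)\, d\nu(q) = \int\!\!\int f(p*q)\, d\nu(q)\, d\mu(p).
\end{equation}
Indeed, by uniform approximation we may take $f = \mathbf{1}_{[\varphi]}$. The first equality is then the definition. The last inner integral equals $(p*\nu)(\varphi)$, which is continuous in $p$. So the two outer expressions are continuous affine functions of $\mu$ which agree on types, hence everywhere. From \eqref{eq: fubini} we get
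\begin{equation}\label{eq: support}
\supp(\mu*\nu) \subseteq \overline{\supp(\mu)*\supp(\nu)}.
\end{equation}
We extend $*$ bilinearly to finite signed regular measures on $S$. Associativity and \eqref{eq: fubini} remain valid.

\subsection{Minimal left ideals}

\begin{fact}[see {\cite{Gla76} and \cite[Section 2]{ChGan2}}]\label{fac: Ellis}
Let $E$ be a left-continuous compact Hausdorff semigroup. Every left ideal of $E$ contains a minimal one. Let $I$ be a minimal left ideal and $\id(I)$ its set of idempotents.
\begin{enumerate}
\item $I$ is closed, is contained in every two-sided ideal, and equals $E*p$ for every $p \in I$.
\item $I*q$ is a minimal left ideal for every $q \in E$. Any two minimal left ideals are homeomorphic via a right multiplication.
\item $I$ is the disjoint union of the \emph{ideal subgroups} $u*I$ for $u \in \id(I)$. Each $u*I$ is a group with identity $u$, and $p*u=p$ for all $p \in I$.
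\end{enumerate}
\end{fact}

Thus $u*I$ acts on $I$ on the right by homeomorphisms, and the orbits are the ideal subgroups. As in \cite{ChGan2}, $K_I$ denotes the orbit space with the quotient topology.

\begin{fact}[{\cite[Theorem 5.1 and Proposition 5.16]{ChGan2}}]\label{fac: CG}
\leavevmode
\begin{enumerate}
\item Every minimal left ideal $L$ of $\fM$ is compact and convex, and $\lambda*\lambda'=\lambda$ for all $\lambda,\lambda' \in L$.
\item Suppose that $\cG$ is definably amenable. If $\dagger=\inv$, then $\fM$ has a unique minimal left ideal. If $\dagger=\fs$, then the minimal left ideals of $\fM$ are the singletons of its $G$-left-invariant measures.
\end{enumerate}
\end{fact}

\subsection{Some consequences of NIP}

A subset of a topological space is \emph{constructible} if it is a finite Boolean combination of closed sets.

\begin{fact}\label{fac: NIP}
Let $\varphi(x,y) \in \cL(G)$, where $y$ is a finite tuple.
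\begin{enumerate}
\item \cite[Proposition 2.6]{HP} If $p$ is a global $G$-invariant type, then the set $\{\tp(b/G) : \varphi(x,b) \in p\}$ is constructible in $S_y(G)$.
\item \cite[Proposition 7.11]{Guide} For any global measure $\mu$ and $\varepsilon>0$ there are $p_1,\ldots,p_n \in \supp(\mu)$ whose average is within $\varepsilon$ of $\mu$ on every instance $\varphi(x,b)$.
\item \cite[Theorem 1.6 and Corollary 3.5]{Kap} If $\varphi(x,b)$ does not fork over $G$, then there are $\psi(y) \in \tp(b/G)$ and a global $G$-invariant type containing $\varphi(x,b')$ for all $b' \in \psi(\cG)$.
\end{enumerate}
\end{fact}

By (1), the set $\{q \in S : \varphi \in p*q\}$ is constructible for all $p \in S$ and $\varphi \in \cL_x(\cG)$. Left multiplication in $S$ need not be continuous, and the next two lemmas serve as substitutes.

\begin{lemma}\label{lem: osc}
Let $C \subseteq S$ be closed and non-empty, $\lambda \in \fM$, $\varphi \in \cL_x(\cG)$ and $\varepsilon>0$. Then there are $r \in \mathbb{R}$ and a non-empty relatively open $U \subseteq C$ such that $|(\lambda*q)(\varphi)-r| \leq \varepsilon$ for all $q \in U$.
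\end{lemma}

\begin{proof}
By Fact \ref{fac: NIP}(2), the function $q \mapsto (\lambda*q)(\varphi)$ is uniformly within $\varepsilon$ of the average of the indicator functions of finitely many sets $D_i = \{q : \varphi \in p_i*q\}$ with $p_i \in S$. Each $D_i \cap C$ is constructible, so its boundary in $C$ is nowhere dense. Hence all these indicator functions are constant on some non-empty open subset of $C$.
\end{proof}

\begin{lemma}\label{lem: cover}
Let $I$ be a minimal left ideal of $S$ and $U \subseteq I$ non-empty and relatively open. Then there are $p_1,\ldots,p_n \in S$ such that for every $q \in I$ we have $p_i*q \in U$ for some $i$.
\end{lemma}

\begin{proof}
Choose $\varphi(x,c)$ with $\emptyset \neq [\varphi(x,c)] \cap I \subseteq U$. By compactness of $I$, it is enough to find for each $q \in I$ a type $p' \in S$ such that $\varphi(x,c) \in p'*q'$ for all $q'$ in a neighborhood of $q$.

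Let $b \models q|_{Gc}$. As $S*q=I$, some $p \in S$ contains $\varphi(x \cdot b,c)$. If $\dagger=\fs$, there is $g \in G$ with $\models \varphi(g \cdot b,c)$. We take $p' := g$ and the neighborhood $[\varphi(g \cdot x,c)]$. If $\dagger=\inv$, then $\varphi(x \cdot b,c)$ does not fork over $G$. Fact \ref{fac: NIP}(3) gives $\psi(y,z) \in \tp(bc/G)$ and $p' \in S$ containing $\varphi(x \cdot b',c')$ whenever $\models \psi(b',c')$. We take the neighborhood $[\psi(x,c)]$.
\end{proof}

\section{The structure of minimal left ideals}\label{sec: structure}

We collect the results of this section in one statement. For $u \in \id(I)$, the \emph{canonical topology} on $u*I$ is the quotient topology given by the surjection $\overline{u*I} \to u*I$, $z \mapsto u*z$. Closures of subsets of $S$ are always taken in $S$.

\begin{theorem}\label{thm: main}
Let $I$ be a minimal left ideal of $S = S^{\dagger}_x(\cG,G)$ and let $u \in \id(I)$.
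\begin{enumerate}
\item Every minimal left ideal of $\fM = \fM^{\dagger}_x(\cG,G)$ is a Bauer simplex (Theorem \ref{thm: Bauer}).
\item $\fM(I)$ contains exactly one minimal left ideal of $\fM$, namely
\[
L_I := \{\lambda \in \fM : \lambda*q=\lambda \text{ for all } q \in I\}
\]
(Theorem \ref{thm: unique}).
\item With the canonical topology, $u*I$ is a compact group in which all the sets $[\varphi] \cap u*I$ are Borel. So its normalized Haar measure $h_{u*I}$ gives a Keisler measure $\mu_{u*I}(\varphi) := h_{u*I}([\varphi] \cap u*I)$ (Theorem \ref{thm: Haar}).
\item $L_I = \fM(I)*\mu_{u*I}$ and $\ex(L_I) = \{\mu_{v*I} : v \in \id(I)\}$. Moreover, $\mu_{v*I}=\mu_{w*I}$ if and only if $\overline{v*I} \cap \overline{w*I} \neq \emptyset$ (Corollary \ref{cor: boundary}).
\item $\ex(L_I)$ is the largest Hausdorff quotient $\widehat{K}_I$ of $K_I$, and every minimal left ideal of $\fM$ is affinely homeomorphic to $\cM(\widehat{K}_I)$ (Corollary \ref{cor: boundary}).
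\end{enumerate}
\end{theorem}

For $\dagger=\fs$, part (3) and the minimality of $\fM(I)*\mu_{u*I}$ are due to \cite{CGK,BZ} (see Remark \ref{rem: compare}), and (2) can also be deduced from that work.

\subsection{Extreme points}

Let $L$ be any minimal left ideal of $\fM$. By the Krein--Milman theorem, $\ex(L) \neq \emptyset$. Right multiplication by an element of $L$ is a continuous affine retraction of $\cM(S)$ onto $L$, and our argument adapts the classical analysis of positive projections on spaces of continuous functions (see \cite{Lloyd}). For $\dagger=\fs$ the result is also a definable analogue of the description of the universal irreducible affine flow by the Furstenberg boundary \cite[Chapter III]{Gla76}.

\begin{lemma}\label{lem: extreme}
Let $\lambda,\mu \in L$. Then $\lambda \in \ex(L)$ if and only if $p*\mu=\lambda$ for all $p \in \supp(\lambda)$.
\end{lemma}

\begin{proof}
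Suppose that $\lambda$ is extreme. If $t := \lambda(\varphi)>0$, let $\lambda_\varphi \in \fM$ be $\lambda$ conditioned on $\varphi$. We claim that $\lambda_\varphi*\mu=\lambda$. For $t=1$ this is Fact \ref{fac: CG}(1). For $t<1$ it follows from
\[
\lambda = \lambda*\mu = t(\lambda_\varphi*\mu) + (1-t)(\lambda_{\neg\varphi}*\mu),
\]
as both products on the right lie in $L$. Now let $p \in \supp(\lambda)$. The net $(\lambda_\varphi)_{\varphi \in p}$ converges to $p$, so $p*\mu=\lambda$ by left continuity.

Conversely, assume the condition, and let $\lambda = t\lambda_1+(1-t)\lambda_2$ with $\lambda_i \in L$ and $0<t<1$. Then $\supp(\lambda_i) \subseteq \supp(\lambda)$, so \eqref{eq: fubini} gives $\lambda_i = \lambda_i*\mu = \lambda$.
\end{proof}

\begin{theorem}\label{thm: Bauer}
Let $\mu \in \ex(L)$. Then $\ex(L) = S*\mu$, so $\ex(L)$ is compact. The push-forward along $\theta : S \to \ex(L)$, $\theta(p) := p*\mu$, restricts to an affine homeomorphism $\theta_* : L \to \cM(\ex(L))$.
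\end{theorem}

\begin{proof}
Lemma \ref{lem: extreme} gives $\ex(L) \subseteq S*\mu$. For the other inclusion, fix $r \in S$ and consider the closed set $C := \{p \in S : p*\mu = r*\mu\}$. For $q \in \supp(\mu)$ we have $q*\mu=\mu$ by Lemma \ref{lem: extreme}, so $r*q \in C$. By \eqref{eq: support}, $\supp(r*\mu) \subseteq C$. Hence $r*\mu$ is extreme, again by Lemma \ref{lem: extreme}.

Since $\theta$ is continuous, $\theta_*$ is continuous and affine. It is injective on $L$, because for $\lambda \in L$ we have
\[
\lambda(\varphi) = (\lambda*\mu)(\varphi) = \int_S \theta(p)(\varphi)\, d\lambda(p) = \int_{\ex(L)} \eta(\varphi)\, d(\theta_*\lambda)(\eta).
\]
By Lemma \ref{lem: extreme}, $\theta_*\lambda$ is the Dirac measure at $\lambda$ whenever $\lambda \in \ex(L)$. So the compact convex set $\theta_*(L)$ contains all Dirac measures, and is therefore all of $\cM(\ex(L))$.
\end{proof}

\begin{corollary}\label{cor: collapse}
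Let $I$ be a minimal left ideal of $S$. Then $p*L = \{\theta(p)\}$ for every $p \in I$. The map $\theta|_I : I \to \ex(L)$ is surjective, independent of $\mu$, and constant on each ideal subgroup.
\end{corollary}

\begin{proof}
The set of $p \in S$ for which $p*L$ is a singleton contains $\supp(\mu)$ by Lemma \ref{lem: extreme}. It is a two-sided ideal, so it contains $I$. This gives the first assertion and the independence of $\mu$. For $p \in I$ and $q \in S$ we have $\theta(p*q) \in p*L$, so $\theta(p*q)=\theta(p)$. Finally, $\theta(I) = S*p*\mu = \ex(L)$ by Theorem \ref{thm: Bauer} applied to $p*\mu$.
\end{proof}

\subsection{Measures supported on a minimal left ideal of types}

We now let measures act on the left on $L^2$-spaces. The use of idempotent contractions below is in the spirit of de Leeuw and Glicksberg \cite{dLG}.

\begin{lemma}\label{lem: operator}
Fix $\nu \in \fM$. For every $\sigma \in \fM$ with $\sigma*\nu=\nu$, there is a unique linear contraction $T_\sigma$ of $L^2(\nu)$ such that
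\[
\sigma*(a\nu) = (T_\sigma a)\nu \quad \text{for all } a \in L^\infty(\nu).
\]
If also $\sigma'*\nu=\nu$, then $T_{\sigma*\sigma'} = T_\sigma T_{\sigma'}$.
\end{lemma}

\begin{proof}
If $|a| \leq 1$, then $-\nu \leq \sigma*(a\nu) \leq \nu$. So the Radon--Nikodym theorem defines a linear operator $T_\sigma$ on $L^\infty(\nu)$. It is positive, fixes the constants, and preserves integrals. From $T_\sigma((a-r)^2) \geq 0$ for all $r \in \mathbb{Q}$ we get $(T_\sigma a)^2 \leq T_\sigma(a^2)$ almost everywhere. Thus $\|T_\sigma a\|_2 \leq \|a\|_2$, and $T_\sigma$ extends to $L^2(\nu)$. The last assertion follows from associativity.
\end{proof}

\begin{lemma}\label{lem: ae}
Let $\lambda$ belong to a minimal left ideal of $\fM$, and let $\nu \in \fM$ satisfy $\lambda*\nu=\nu$. Then for every $p \in S$ and every formula $\varphi$,
\[
(\lambda*p*q)(\varphi) = (\lambda*q)(\varphi) \quad \text{for $\nu$-almost all } q.
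\]
\end{lemma}

\begin{proof}
Put $\sigma := \lambda*p$. By Fact \ref{fac: CG}(1), $\lambda*\lambda=\lambda$ and $\sigma*\lambda = \lambda*(p*\lambda) = \lambda$. It follows that $\lambda*\sigma = \sigma*\sigma = \sigma$ and $\sigma*\nu = \sigma*\lambda*\nu = \nu$. So $P := T_\lambda$ and $Q := T_\sigma$ are contractions of $L^2(\nu)$ with
\[
P^2=P, \qquad Q^2=Q, \qquad PQ=Q, \qquad QP=P.
\]
An idempotent contraction of a Hilbert space is an orthogonal projection. The last two equations say that $P$ and $Q$ have the same range, so $P=Q$. Hence for all $a \in L^\infty(\nu)$,
\[
\int (\sigma*q)(\varphi)\, a(q)\, d\nu(q) = \int (\lambda*q)(\varphi)\, a(q)\, d\nu(q),
\]
which proves the lemma.
\end{proof}

\begin{proposition}\label{prop: constant}
Let $\lambda$ belong to a minimal left ideal of $\fM$, and let $I$ be a minimal left ideal of $S$. Then $\lambda*\fM(I)$ is a singleton.
\end{proposition}

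\begin{proof}
Fix $\varphi$ and $\varepsilon>0$, and let $f(q) := (\lambda*q)(\varphi)$. By Lemma \ref{lem: osc}, there are $r \in \mathbb{R}$ and a non-empty open $U \subseteq I$ on which $|f-r| \leq \varepsilon$. Let $p_1,\ldots,p_n$ be given by Lemma \ref{lem: cover} for $U$.

Take any $\nu \in \lambda*\fM(I)$. Then $\lambda*\nu=\nu$, and $\nu \in \fM(I)$ by \eqref{eq: support}. By Lemma \ref{lem: ae}, for $\nu$-almost all $q \in I$ we have $f(q)=f(p_i*q)$ for every $i$. One of the types $p_i*q$ lies in $U$, so $|f-r| \leq \varepsilon$ holds $\nu$-almost everywhere. Therefore $\nu(\varphi) = (\lambda*\nu)(\varphi) = \int f\, d\nu$ is within $\varepsilon$ of $r$. As $r$ does not depend on $\nu$, any two members of $\lambda*\fM(I)$ differ on $\varphi$ by at most $2\varepsilon$.
\end{proof}

\begin{theorem}\label{thm: unique}
Let $I$ be a minimal left ideal of $S$. Then $L_I$ is the unique minimal left ideal of $\fM$ contained in $\fM(I)$.
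\end{theorem}

\begin{proof}
By \eqref{eq: support}, $\fM(I)$ is a left ideal, so it contains a minimal left ideal. Let $L$ be any such ideal. If $\lambda \in L$ and $q \in I$, then Proposition \ref{prop: constant} gives $\lambda*q = \lambda*\lambda = \lambda$. So $L \subseteq L_I$. Conversely, let $\lambda \in L_I$ and pick $\mu \in L$. Integrating over $q \in I$ with respect to $\mu$ gives $\lambda = \lambda*\mu \in L$.
\end{proof}

\subsection{Ideal subgroups and their Haar measures}

Fix a minimal left ideal $I$ of $S$ and $u \in \id(I)$. Let $\theta : I \to \ex(L_I)$ be the map from Corollary \ref{cor: collapse}, and put
\[
H := u*I, \qquad C := \overline{H}, \qquad \mu := \theta(u).
\]
We will use the following observations.
\begin{enumerate}
\item[(a)] $z*\mu=\mu$ for all $z \in C$, since $\theta$ is continuous and constant on $H$.
\item[(b)] $\supp(\mu) \subseteq C$, by $\mu=u*\mu$ and \eqref{eq: support}.
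\item[(c)] For $s \in H$, the map $y \mapsto y*s$ is a homeomorphism of $C$. It preserves $\mu$, because $\mu \in L_I$.
\item[(d)] $y*z = y*(u*z)$ for $y,z \in C$. In particular, $C$ is a semigroup.
\end{enumerate}
By (a) and Lemma \ref{lem: operator}, each $z \in C$ gives an operator $T_z$ on $L^2(\mu)$. Recall that the weak and strong operator topologies agree on the orthogonal group of a Hilbert space, and make it a Hausdorff topological group.

\begin{lemma}\label{lem: compact}
The map $z \mapsto T_z$ is a continuous homomorphism from $C$ onto a compact group $\cK$ of orthogonal operators. It satisfies $T_z=T_{u*z}$, and sends $\mu$ to the normalized Haar measure $h$ of $\cK$.
\end{lemma}

\begin{proof}
For $f \in C(S)$ and $a \in L^\infty(\mu)$ we have
\begin{equation}\label{eq: adjoint}
\langle f, T_z a \rangle = (z*(a\mu))(f) = \int f(z*q)\, a(q)\, d\mu(q).
\end{equation}
The middle term is continuous in $z$. Such $f$ and $a$ are dense in $L^2(\mu)$ and the $T_z$ are contractions, so $z \mapsto T_z$ is continuous in the weak operator topology.

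By \eqref{eq: adjoint}, the adjoint is given on continuous functions by $(T_z^*f)(q) = f(z*q)$. Hence $\|T_z^*f\|_2^2 = (z*\mu)(f^2) = \|f\|_2^2$, and $T_z^*$ is an isometry. An idempotent isometry is the identity, so $T_u$ is the identity. Therefore $T_z = T_uT_z = T_{u*z}$, and this operator is invertible because $H$ is a group. So all $T_z$ are orthogonal. They form a group $\cK$, which is the image of $H$ and also a continuous image of $C$. By (c), the push-forward of $\mu$ to $\cK$ is right-invariant, so it equals $h$.
\end{proof}

\begin{lemma}\label{lem: faithful}
The homomorphism $H \to \cK$, $s \mapsto T_s$, is injective.
\end{lemma}

\begin{proof}
Let $n \in H$ be such that $T_n$ is the identity. Fix $f \in C(S)$ and $\varepsilon>0$. Choose a continuous $a : \cK \to [0,\infty)$ with $\int a\, dh = 1$ which vanishes outside the neighborhood $\{k : \|k^{-1}f-f\|_2<\varepsilon\}$ of the identity. For $z \in C$ put
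\[
f_a(z) := \int_C f(y*z)\, a(T_y)\, d\mu(y).
\]

\medskip
\noindent\textbf{Claim 1.} $f_a$ is continuous, and $f_a(z*n)=f_a(z)$ for all $z \in C$.

\smallskip
By (d), $y*z=y*s$ with $s := u*z \in H$, and $T_s=T_z$. By (c) we may change variables along $y \mapsto y*s$, which gives
\[
f_a(z) = \int_C f(y)\, a(T_yT_z^{-1})\, d\mu(y).
\]
This is a continuous function of $T_z$, and $T_{z*n}=T_z$.

\medskip
\noindent\textbf{Claim 2.} $\|f_a-f\|_2 \leq \varepsilon$.

\smallskip
Let $b \in L^\infty(\mu)$. Applying \eqref{eq: fubini} to the measures $a(T_y)\,d\mu(y)$ and $b\mu$, and then using \eqref{eq: adjoint}, we get
\[
\langle f_a,b \rangle = \int_C a(T_y) \langle f,T_yb \rangle\, d\mu(y) = \int_{\cK} a(k) \langle k^{-1}f,b \rangle\, dh(k).
\]
By the choice of $a$, we have $|\langle f_a-f,b \rangle| \leq \varepsilon \|b\|_2$, which proves the claim.

\medskip
Since right multiplication by $n$ preserves $\mu$, the two claims show that $z \mapsto f(z*n)$ is within $2\varepsilon$ of $f$ in $L^2(\mu)$. As $\varepsilon$ was arbitrary, these two continuous functions agree almost everywhere, hence everywhere on $\supp(\mu)$. As $f$ was arbitrary, $z*n=z$ for every $z \in \supp(\mu)$. Then $(u*z)*n=u*z$ in the group $H$, so $n=u$.
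\end{proof}

\begin{theorem}\label{thm: Haar}
With the canonical topology, $u*I$ is a compact group. Each set $[\varphi] \cap u*I$ is Borel in this topology, and $\mu_{u*I}=\theta(u)$.
\end{theorem}

\begin{proof}
Identify $H$ with $\cK$ by Lemmas \ref{lem: compact} and \ref{lem: faithful}. The map $z \mapsto u*z$ on $C$ then becomes $z \mapsto T_z$. This is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So the canonical topology is the topology of $\cK$.

The preimage of $[\varphi] \cap H$ is the constructible set $D := \{z \in C : \varphi \in u*z\}$. If the preimage of a set under a continuous surjection of compact Hausdorff spaces is Borel, then the set is Borel \cite[Theorem 10]{HS}. So $[\varphi] \cap H$ is Borel, and by Lemma \ref{lem: compact},
\[
h([\varphi] \cap H) = \mu(D) = (u*\mu)(\varphi) = \mu(\varphi). \qedhere
\]
\end{proof}

\begin{corollary}\label{cor: boundary}
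Parts (4) and (5) of Theorem \ref{thm: main} hold. More precisely, a continuous map from $I$ to a Hausdorff space is constant on each ideal subgroup if and only if it factors continuously through $\theta : I \to \ex(L_I)$.
\end{corollary}

\begin{proof}
As $\mu_{u*I} \in L_I \subseteq \fM(I)$, we have $L_I = L_I*\mu_{u*I} \subseteq \fM(I)*\mu_{u*I} \subseteq L_I$. Theorem \ref{thm: Haar} applies to every $v \in \id(I)$, so $\theta$ takes the constant value $\mu_{v*I}$ on $\overline{v*I}$. Since $\theta$ is onto, this describes $\ex(L_I)$. It also shows that $\mu_{v*I}=\mu_{w*I}$ whenever $\overline{v*I}$ and $\overline{w*I}$ meet. Conversely, if the measures are equal, then both closures contain their support by (b).

A continuous map to a Hausdorff space which is constant on each ideal subgroup is constant on each $\overline{v*I}$. By the previous paragraph it is constant on the fibers of the quotient map $\theta$, so it factors through $\theta$. The converse is clear. Thus $\ex(L_I)=\widehat{K}_I$, and $L_I \cong \cM(\widehat{K}_I)$ by Theorem \ref{thm: Bauer}. Finally, all minimal left ideals of $\fM$ are affinely homeomorphic by Facts \ref{fac: semigroup} and \ref{fac: Ellis}(2).
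\end{proof}

\begin{remark}\label{rem: compare}
\leavevmode
\begin{enumerate}
\item If $u*I$ is closed in $S$, its canonical topology is the induced one. So CIG1 is equivalent to the existence of a closed ideal subgroup. Under CIG2 we have $\widehat{K}_I=K_I$. Thus Theorem \ref{thm: main} contains \cite[Theorems 6.11 and 6.20]{ChGan2}. In general one cannot replace $\widehat{K}_I$ by $K_I$. For the circle group, $I$ consists of two dense ideal subgroups \cite[Example 6.8(3)]{ChGan2}, and $\widehat{K}_I$ is a point.
\item Let $\dagger=\fs$. The map $z \mapsto u*z$ on $\overline{u*I}$ is continuous into the $\tau$-topology \cite[Lemma 3.1]{KPR}, which is Hausdorff by \cite{CGK,BZ}. So the canonical topology is the $\tau$-topology, and $\mu_{u*I}$ is the measure constructed in \cite{CGK}.
\item Every minimal left ideal $L$ of $\fM$ is an average of ideals of the form $L_J$. Indeed, $L=L_I*\nu$ for any $\nu \in L$, and $\lambda*\nu = \int \lambda*q\, d\nu(q)$ for $\lambda \in L_I$. Here $L_I*q=L_{I*q}$ by \eqref{eq: support} and Theorem \ref{thm: unique}.
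\end{enumerate}
\end{remark}

\section{Which simplices occur}\label{sec: which}

\subsection{The finitely satisfiable case}

A Hausdorff quotient of a Stone space can be connected, so Theorem \ref{thm: main} does not by itself restrict the topology of $\widehat{K}_I$. For $\dagger=\fs$ we produce clopen sets by quantifying over a minimal right ideal of $S$. For a structure $N$, let $N^{\ext}$ be its expansion by all externally definable relations.

\begin{fact}[{\cite{Shelah}}]\label{fac: Shelah}
If $N$ is NIP, then the theory of $N^{\ext}$ is NIP and eliminates quantifiers. In particular, projections of externally definable relations on $N$ are externally definable.
\end{fact}

It follows that a set which is externally definable in $N^{\ext}$ is externally definable in $N$. Indeed, such a set is a pointwise limit of sets $\psi(N,m,c)$, where $m$ varies in $N$ and the formula $\psi$ and external parameter $c$ are fixed. By compactness it is the trace of an instance of $\psi$.

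For $\dagger=\fs$, the space $S$ is the Stone space of the algebra of externally definable subsets of $G$, so $S=S_x(G^{\ext})$, and $G$ is dense in $S$. In these terms, $Y \in p*q$ if and only if $\{g \in G : g^{-1}Y \in q\} \in p$.

\begin{lemma}\label{lem: quantify}
Let $\dagger=\fs$, let $u \in S$, and let $Y \subseteq G$ be externally definable. Then
\[
W := \{g \in G : Y \in g*u*q \text{ for some } q \in S\}
\]
is externally definable.
\end{lemma}

\begin{proof}
Take $G' \succ G^{\ext}$ realizing all types in $S$. Let $a \in G'' \succ G'$ realize an extension of $u$ to $G'$ which is finitely satisfiable in $G$. Suppose that $g \in G$ and that $b \in G'$ realizes $q$. The formula $Y(g \cdot x \cdot b)$ traces on $G$ the externally definable set $Z := \{x \in G : (gx)^{-1}Y \in q\}$. By finite satisfiability, $Y(g \cdot a \cdot b)$ holds if and only if $Z \in u$, that is, if and only if $Y \in g*u*q$.

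Hence $W$ is the intersection of $G$ with the first projection of
\[
\{(g,b) \in G' \times G' : G'' \models Y(g \cdot a \cdot b)\}.
\]
By Fact \ref{fac: Shelah} applied to the NIP structure $G'$, this projection is externally definable in $G'$. So $W$ is externally definable in $G^{\ext}$, hence in $G$.
\end{proof}

\begin{theorem}\label{thm: Stone}
The extreme points of a minimal left ideal of $\fM^{\fs}_x(\cG,G)$ form a Stone space.
\end{theorem}

\begin{proof}
By Theorem \ref{thm: main}, it is enough to separate two distinct points $\lambda_0,\lambda_1 \in \ex(L_I)$ by a clopen set. Fix $u \in \id(I)$, put $\mu := \mu_{u*I}$, and let $\theta(p) := p*\mu$ for $p \in S$. Choose disjoint closed neighborhoods $N_i$ of $\lambda_i$ in $\ex(L_I)$. Then choose an externally definable $Y$ such that $[Y]$ contains $\theta^{-1}(N_1)$ and is disjoint from $\theta^{-1}(N_0)$. Let $W$ be as in Lemma \ref{lem: quantify}.

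For $g \in G$ and $q \in S$ we have $\theta(g*u*q) = g*\mu = \theta(g)$, since $u*L_I=\{\mu\}$. So $g \in W$ if $\theta(g) \in N_1$, and $g \notin W$ if $\theta(g) \in N_0$. By density of $G$, the clopen set $[W]$ contains $\theta^{-1}(\lambda_1)$ and is disjoint from $\theta^{-1}(\lambda_0)$.

We claim that $[W]*s \subseteq [W]$ for every $s \in u*I$. Let $g \in W$, say $Y \in g*u*q$, and let $s^{-1}$ be the inverse of $s$ in $u*I$. The set
\[
O := \{p \in S : Y \in p*u*(s^{-1}*q)\}
\]
is open and contains $g*s$. Also $O \cap G \subseteq W$, so $O \subseteq [W]$ by density. Thus $W*s \subseteq [W]$, and the claim follows by left continuity.

So $[W] \cap I$ is a union of ideal subgroups. By Corollary \ref{cor: boundary}, its indicator function factors continuously through $\theta|_I$. This gives a clopen subset of $\ex(L_I)$ containing $\lambda_1$ and omitting $\lambda_0$.
\end{proof}

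\subsection{The invariant case}

Let $X$ be a non-empty Stone space. Choose a dense linear order $\Gamma$ without endpoints and a map $c : \Gamma \to X$ all of whose fibers are dense. Let $V$ be the group of finite subsets of $\Gamma$ under symmetric difference, written additively. Put $|a| := \max a$ for $a \neq 0$, and $|0| := -\infty$. Let $T_X$ be the theory of $(V,+,0)$ with the relation $|x|<|y|$ and the predicates
\[
P_U := \{a \neq 0 : c(|a|) \in U\} \qquad (U \subseteq X \text{ clopen}).
\]
In every model, $|a+b|=\max(|a|,|b|)$ if $|a| \neq |b|$, and $|a+b|<|a|$ if $|a|=|b|$ and $a \neq 0$. Each $a \neq 0$ has a \emph{color}, the unique point of $\bigcap\{U : P_U(a)\}$, and it depends only on $|a|$.

\begin{lemma}\label{lem: TX}
The theory $T_X$ eliminates quantifiers and is NIP.
\end{lemma}

\begin{proof}
We check that isomorphisms $f : A \to A'$ between finite substructures of two $|T_X|^+$-saturated models form a back-and-forth system. Let $b \notin A$. Replacing $b$ by an element of $b+A$ of least value, we may assume that $|b| \neq |a|$ for all $a \in A$. By density and saturation, there is $b'$ of the same color as $b$ whose value lies in the corresponding cut over the values of $A'$. Since $|a+b|=\max(|a|,|b|)$ for $a \in A$, the assignment $a+b \mapsto f(a)+b'$ extends $f$ to an isomorphism.

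For NIP it now suffices to consider atomic formulas in a single variable $x$. The formula $|x+a|<|x+b|$ is equivalent to $|x+a|<|a+b|$. So every non-trivial atomic formula other than $P_U(x+a)$ defines a point, a ball, or the complement of a ball. Any two balls are nested or disjoint, so these formulas are NIP.

For $P_U(x+y)$, let $B$ be a set of $n$ parameters. Given $x$, choose $a \in B$ with $|x+a|$ least. Then $|x+b|=\max(|x+a|,|a+b|)$ for all $b \in B$. So $\{b \in B : P_U(x+b)\}$ is determined by $a$, the set $\{b \in B : |a+b| \leq |x+a|\}$, and the truth value of $P_U(x+a)$. There are at most $2n^2$ possibilities, so large sets are not shattered.
\end{proof}

\begin{theorem}\label{thm: realize}
For every non-empty Stone space $X$ there is an abelian NIP group $\cG$ such that, for every small $G \prec \cG$, the unique minimal left ideal of $\fM^{\inv}_x(\cG,G)$ is affinely homeomorphic to $\cM(X)$.
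\end{theorem}

\begin{proof}
Let $\cG \models T_X$. It is abelian, hence definably amenable, so the minimal left ideal is unique by Fact \ref{fac: CG}(2). For $\xi \in X$, let $p_\xi$ say that $x$ has color $\xi$ and that $|x|>|a|$ for all $a \in \cG$. By Lemma \ref{lem: TX} this determines a complete global type, invariant under automorphisms and translations. The map $\xi \mapsto p_\xi$ is a homeomorphism onto a set $I \subseteq S^{\inv}_x(\cG,G)$.

Every ball is disjoint from one of its translates, so every translation-invariant global type is of the form $p_\xi$. For $q \in S$, the type $q*p_\xi$ is translation-invariant because $p_\xi$ is. Hence $I$ is a left ideal. Also $p_\xi*q=p_\xi$ for all $q \in S$, so $I$ is minimal and its ideal subgroups are singletons. Thus $\widehat{K}_I = I \cong X$, and Theorem \ref{thm: main}(5) applies.
\end{proof}

\section{Uniqueness of the minimal left ideal}\label{sec: unique}

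By Fact \ref{fac: Ellis}, a minimal left ideal of $S$ or of $\fM$ is the only one if and only if it is two-sided.

\begin{proposition}\label{prop: transfer}
The semigroup $\fM$ has a unique minimal left ideal if and only if $S$ does. In that case $\cG$ is definably amenable.
\end{proposition}

\begin{proof}
Distinct minimal left ideals $I,J$ of $S$ are disjoint, so $L_I \neq L_J$. Conversely, suppose that $I$ is the only minimal left ideal of $S$. Then $\fM(I)$ is a two-sided ideal by \eqref{eq: support}, so it contains every minimal left ideal of $\fM$. By Theorem \ref{thm: unique}, $L_I$ is the only one.

In this situation, let $\lambda \in L_I$ and $g \in G$. Then $\lambda*g \in L_I$, so $\lambda*g = \lambda*(\lambda*g) = \lambda$ by Fact \ref{fac: CG}(1). Thus $\lambda|_G$ is $G$-right-invariant, and $\cG$ is definably amenable (see \cite[Remark 5.14]{ChGan2}).
\end{proof}

Together with Fact \ref{fac: CG}(2), this gives converses to the uniqueness results of \cite{ChGan2} for measures and of \cite{GR} for types.

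\begin{corollary}\label{cor: amenable}
The group $\cG$ is definably amenable if and only if $\fM^{\inv}_x(\cG,G)$ has a unique minimal left ideal, if and only if $S^{\inv}_x(\cG,G)$ has a unique minimal left ideal.
\end{corollary}

Recall that $\cG$ is \emph{uniquely ergodic} if it has exactly one global left-invariant measure. The next theorem extends \cite[Corollary 5.24(2)]{ChGan2} from fsg groups. The alternation argument in its proof comes from Simon's retraction of invariant types onto finitely satisfiable ones \cite{Simon,CPS}.

\begin{theorem}\label{thm: ue}
The following are equivalent:
\begin{enumerate}
\item $\cG$ is uniquely ergodic;
\item for every small $G \prec \cG$, the semigroup $\fM^{\fs}_x(\cG,G)$ has a unique minimal left ideal.
\end{enumerate}
In that case the ideal is a singleton $\{\nu\}$, and $\nu$ agrees over $G$ with the global left-invariant measure $\mu$. Moreover, $\nu=\mu$ if and only if $\cG$ is fsg.
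\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). Fix $G$. By Proposition \ref{prop: transfer} and Fact \ref{fac: CG}(2), $\cG$ is definably amenable and the minimal left ideal is a two-sided ideal $\{\nu\}$. Let $\mu$ be any global left-invariant measure. As the restriction map $S^{\fs}_x(\cG,G) \to S_x(G)$ is onto, $\mu|_G$ has an extension $\mu' \in \fM^{\fs}_x(\cG,G)$. For $\varphi \in \cL_x(G)$ we have $(p*\mu')(\varphi)=\mu(\varphi)$ for all $p \in G$, hence by density for all $p \in S^{\fs}_x(\cG,G)$. So $\nu(\varphi) = (\nu*\mu')(\varphi) = \mu(\varphi)$. Thus all global left-invariant measures agree over every small model.

(1)$\Rightarrow$(2). The unique left-invariant measure $\mu$ is invariant under automorphisms, so every type in its support is $G$-invariant. By Fact \ref{fac: CG}(2), we must show that any two $G$-left-invariant measures $\nu_1,\nu_2 \in \fM^{\fs}_x(\cG,G)$ are equal. We view them as measures on the externally definable subsets of $G$, and fix such a set $Y=\varphi(G,c)$.

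Take a $(|G|+|T|)^+$-saturated ultrapower $(G^*,Y^*)$ of $(G,Y)$, with $G \prec G^* \prec \cG$. The ultralimit $\nu_i^*$ of $\nu_i$ is a $G^*$-left-invariant finitely additive measure on the ultraproducts of externally definable sets, and $\nu_i^*(Y^*)=\nu_i(Y)$. Its restriction to $\cL_x(G^*)$ extends to a global left-invariant measure \cite[Proposition 3.5]{CPS}, so this restriction is $\mu|_{G^*}$. Let $Z \subseteq S_x(G^*)$ be the support of $\mu|_{G^*}$. Let $A$ and $B$ be the closed sets of types in $S_x(G^*)$ which are finitely satisfiable in $Y^*$ and in $G^* \setminus Y^*$, respectively.

Suppose that $p \in A \cap B \cap Z$. Then $p$ is the restriction of a global $G$-invariant type. By saturation we can choose $a_n \in G^*$ realizing $p|_{Ga_{<n}}$, with $a_n \in Y^*$ exactly for even $n$. This sequence is $\cL$-indiscernible. On each finite set, $Y$ agrees with an instance of $\varphi$ over $G$, so the same holds for $Y^*$ over $G^*$. Hence instances of $\varphi$ alternate arbitrarily often along $(a_n)$, contradicting NIP.

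So there is $\psi \in \cL_x(G^*)$ which belongs to every type in $A \cap Z$ and to no type in $B \cap Z$. The types in $A$ omitting $\psi$, together with the types in $B$ containing $\psi$, form a closed set disjoint from $Z$. By compactness, they all contain a single formula $\chi \in \cL_x(G^*)$ with $\mu(\chi)=0$. Then $Y^* \triangle \psi(G^*) \subseteq \chi(G^*)$, so $\nu_1(Y)=\mu(\psi)=\nu_2(Y)$.

Finally, if $\nu=\mu$, then all left translates of any type in $\supp(\mu)$ are finitely satisfiable in $G$, so $\cG$ is fsg. The converse is \cite[Corollary 5.24(2)]{ChGan2}.
\end{proof}

A positive answer to the following question would, together with Theorem \ref{thm: realize}, determine exactly which compact convex sets are minimal left ideals of invariant measures.

\begin{question}
Is $\widehat{K}_I$ totally disconnected for every minimal left ideal $I$ of $S^{\inv}_x(\cG,G)$?
\end{question}

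\end{document}
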